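\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\DM}{\ensuremath{\mathtt{DM}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bp}{\mathrm{bp}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}

\title{Almost Stable Secretaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Applicants arrive in uniformly random order and are assigned irrevocably to $n$ positions. Both sides have arbitrary preferences. We determine, up to a logarithmic factor, how many blocking pairs this must create. A polynomial-time online algorithm leaves $O(n^{5/3}\log n)$ blocking pairs in expectation on every instance, and every online algorithm leaves $\Omega(n^{5/3})$ on some instance with five types of agents on each side. The answer was known to be $\Theta(n^2)$ for adversarial arrivals, and $\Theta(n^{3/2})$ for random arrivals when each side shares a common ranking. For common rankings and adversarial arrivals, we also show that $\Omega(\sqrt n)$ agents can be kept out of all blocking pairs, which matches the known upper bound.
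\end{abstract}

\maketitle

\section{Introduction}

Gale and Shapley \cite{GS62} proved that every two-sided market has a stable matching. Their algorithm needs the whole market to be present, since any of its offers may later be withdrawn. Many markets cannot wait. Jobs, apartments and school seats are often given out as applicants appear, and are not taken back. How close to stability can such a market come?

Khuller, Mitchell and Vazirani \cite{KMV94} gave a negative answer. If an adversary chooses the preferences and the arrival order, then every online algorithm, even a randomized one, leaves $\Omega(n^2)$ \emph{blocking pairs}. These are pairs of agents who prefer each other to their assigned partners.

The secretary problem suggests keeping the preferences adversarial and making the order random. Babichenko, Emek, Feldman, Patt-Shamir, Peretz and Smorodinsky \cite{BEF17} introduced this approach to stable matching. They assumed that all applicants rank the positions alike and that all positions rank the applicants alike, and they kept a constant fraction of the agents out of all blocking pairs. Under the same assumption, Assadi, Balkanski and Paes Leme \cite{ABP19} showed that the optimal number of blocking pairs is $\Theta(n^{3/2})$.

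With common rankings the stable matching is unique, and the task is to estimate the rank of each applicant. With general preferences there may be many stable matchings. They cannot be mixed freely, and a few additional applicants can change the stable partner of almost everyone. It is therefore not clear that random order helps at all. We show that it does, and we find the optimal exponent.

\subsection{The Model.}
We use the terminology of \cite{BEF17}. There is a set $G$ of $n$ \emph{girls} (positions) and a set $B$ of $n$ \emph{boys} (applicants). Each boy $b$ has a strict order $\succ_b$ on $G$, and each girl $g$ has a strict order $\succ_g$ on $B$. Everybody prefers any partner to $\bot$, which stands for being unmatched. The preferences are \emph{common} if all boys have the same order and all girls have the same order.

The decision maker \DM{} knows $G$ and $n$. The boys arrive one at a time. When $b$ arrives, \DM{} learns $\succ_b$ and the rank that each girl gives $b$ among the boys seen so far. It then irrevocably matches $b$ to a free girl or leaves him unmatched. An algorithm is \emph{conservative} if it always outputs a perfect matching. The preferences are fixed first, and the arrival order is then drawn uniformly at random. The exception is Section~\ref{sec:adv}, where an oblivious adversary chooses the order.

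A pair $(b,g)$ \emph{blocks} a matching $M$ if $g\succ_b M(b)$ and $b\succ_g M(g)$. We write $\bp(M)$ for the number of blocking pairs. A matched agent who is in no blocking pair is \emph{satisfied}. Our main objective is to minimize $\E[\bp(M)]$ on the worst instance. The expectation is over the arrival order and the coins of \DM{}.

\subsection{Our Contribution.}
Our main result is that the optimal expected number of blocking pairs lies between
\[
\Omega(n^{5/3}) \qquad\text{and}\qquad O(n^{5/3}\log n)
\]
(Theorems~\ref{thm:upper} and~\ref{thm:lower}). Thus in every market, the fraction of pairs that block can be made to vanish online. We know of no earlier $o(n^2)$ guarantee for arbitrary preferences. The lower bound shows that general preferences are polynomially harder than common ones, and it uses only five types of agents on each side. We leave the logarithmic gap open.

The algorithm runs in polynomial time, and it can be made conservative at the price of another logarithmic factor. It extends to unbalanced markets and to unacceptable pairs (Observation~\ref{obs:general}). It also covers positions with several seats, if each seat is treated as a girl.

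The algorithm watches about $n^{2/3}$ boys and then fixes an admission cutoff for every girl. The difficulty is that it learns $n$ cutoffs from far fewer than $n$ samples. We compute the cutoffs by a version of deferred acceptance in which each boy spreads his demand by a heavy-tailed lottery. At scale $j$, he picks his favorite among those girls who admit him in a random set of about $2^j$ girls. This choice depends on few cutoffs, so it can be learned. If consecutive scales behave alike, then the total sampling error is small. If they behave differently, then the boy has a cheap alternative that compensates for the error. The result is that $O(\epsilon^{-2}\log n)$ samples give cutoffs with error $O(\epsilon\log(1/\epsilon))$ per agent, for arbitrary preferences (Lemma~\ref{lem:learn}).

We also settle the adversarial case of the problem in \cite{BEF17}. That paper shows that at most $O(\sqrt n)$ boys or girls can be satisfied under common preferences. We give an algorithm that satisfies $\Omega(\sqrt n)$ (Theorem~\ref{thm:adv}). Table~\ref{tab:results} places these results among the known ones.

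\begin{table}
\begin{center}\small
\begin{tabular}{|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{blocking pairs} & satisfied boys or girls \\ \cline{2-4}
arrival & arbitrary preferences & common & common \\ \hline
random & $O(n^{5/3}\log n)$ (Thm.~\ref{thm:upper}) & $\Theta(n^{3/2})$ \cite{ABP19} & $\Theta(n)$ \cite{BEF17} \\
 & $\Omega(n^{5/3})$ (Thm.~\ref{thm:lower}) & & \\ \hline
adversarial & $\Theta(n^2)$ \cite{KMV94} & $\Theta(n^2)$ \cite{ABP19} & $\Omega(\sqrt n)$ (Thm.~\ref{thm:adv}) \\
 & & & $O(\sqrt n)$ \cite{BEF17} \\ \hline
\end{tabular}
\end{center}
\caption{\label{tab:results}Optimal guarantees in expectation. The bounds of \cite{ABP19} concern conservative algorithms and are stated there in terms of inversions.}
\end{table}

\subsection{Related Work.}
The number of blocking pairs is a standard measure of instability \cite{EH08}, and it is used for distributed algorithms in \cite{OR15,CC26}. Online, first come first served leaves $O(n\log n)$ blocking pairs on average when the \emph{preferences} are random \cite{KMV94}. Another approach keeps exact stability and allows matches to be revoked \cite{BEY22}. Random order is also known to help in weighted matching \cite{KRTV13} and in matroid selection \cite{S26}. Those objectives add up over the selected elements, whereas a blocking pair arises from the interaction of two decisions.

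Azevedo and Leshno \cite{AL16} describe stable matchings by cutoffs and prove convergence in large markets with a fixed number of colleges. Here the number of girls grows with the market, and we make no assumption of uniqueness or regularity.

Several of our tools are borrowed. Learning prices from an initial sample goes back to Devanur and Hayes \cite{DH09}. Lemma~\ref{lem:frac} follows the dual learning method of Agrawal and Devanur \cite{AD15}, with the gradient steps of Zinkevich \cite{Z03}. Lemma~\ref{lem:round} adapts the marking scheme of Cohen and Wajc \cite{CW18}. The proof of Lemma~\ref{lem:learn} uses chaining \cite{D67} with an offset term in the spirit of \cite{LRS15}. A related trade-off between description length and slack appears in the property testers of Blais and Seth \cite{BS23}. The piles in Section~\ref{sec:adv} are those of patience sorting \cite{AD99}.

\section{General Transformations}

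This section has three reductions. The first lets us leave a few boys unmatched.

\begin{lemma}\label{lem:cons}
Every online algorithm, with output $M$, can be turned into a conservative one whose output $M'$ satisfies
\[
\E[\bp(M')]\le \E[\bp(M)]+2n(1+\ln n)\,\E[n-|M|].
\]
\end{lemma}
\begin{proof}
Simulate the given algorithm. Follow its decision when it names a girl who is still free, and otherwise use a uniformly random free girl.

Fix the arrival order and the simulated run, and let $u=n-|M|$. Just before time $t$, all the $M$-partners of earlier boys are taken. There are $n-t+1+u_t$ other girls, for some $u_t\le u$, and exactly $u_t$ of them are taken. The process has so far treated these girls symmetrically. Hence the $t$-th boy loses his $M$-partner with probability at most $u/(n-t+1)$, and $\E|M\setminus M'|\le u(1+\ln n)$. Every new blocking pair contains an endpoint of a pair in $M\setminus M'$.
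\end{proof}

The second reduction removes the assumptions that the market is balanced and that all pairs are acceptable. Here \DM{} knows $|B|$, and it learns on arrival which pairs containing the new boy are mutually acceptable. Only such pairs may be matched or may block.

\begin{observation}\label{obs:general}
A guarantee on $\E[\bp(M)]$ in our model carries over to this setting, with $n=\max\{|G|,|B|\}$.
\end{observation}
\begin{proof}
Pad the smaller side with dummies who form no acceptable pairs. Dummy boys are inserted at uniformly random times. Move every unacceptable pair to the bottom of both lists, ordering such pairs by independent random priorities of the agents. Run the algorithm and discard its unacceptable matches. An acceptable pair that blocks the result also blocks the padded matching.
\end{proof}

The third reduction rounds fractional decisions. For $x\in\mathbb R_{\ge0}^G$, write $|x|=\sum_g x(g)$. For $d\ge1$, call $x$ \emph{$d$-spread} if $|x|\le1$ and $x(g)\le 1/d$ for all $g$. The proof of the next lemma is in Appendix~\ref{app}.

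\begin{lemma}\label{lem:round}
Let $x_1,\dots,x_N$, with $N\le n$, be a fixed sequence of $d$-spread vectors, where $x_t$ is revealed when boy $t$ arrives. There is a polynomial-time online algorithm that matches boy $t$ to girl $g$ with probability at most $x_t(g)$, and whose output satisfies
\[
\E[n-|M|]\le\sum_{g}\Big(1-\sum_t x_t(g)\Big)^{+}+n\sqrt{\frac{1+\ln d}{d}} .
\]
\end{lemma}

\section{Random Arrival Order}

\subsection{An Algorithm with Few Blocking Pairs}

\begin{theorem}\label{thm:upper}
There is a polynomial-time online algorithm that, for arbitrary preferences and a uniformly random arrival order, guarantees
\[
\E[\bp(M)]=O(n^{5/3}\log n)\qquad\text{and}\qquad \E[n-|M|]=O(n^{2/3}\log n).
\]
There is also a conservative one with $\E[\bp(M)]=O(n^{5/3}\log^2 n)$.
\end{theorem}

A \emph{cutoff vector} $c$ gives each girl $g$ a cutoff $c_g\in B\cup\{\bot\}$. She \emph{admits} $b$ if $b\succ_g c_g$, and she is \emph{open} if $c_g=\bot$. Let $r(b,g)$ be the number of girls who admit $b$ and whom $b$ prefers to $g$. In particular, $r(b,\bot)$ is the number of girls who admit $b$.

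\begin{observation}\label{obs:cutoff}
If every matched girl admits her partner, then
\[
\bp(M)\le\sum_{(b,g)\in M}r(b,g)+2n(n-|M|).
\]
\end{observation}
\begin{proof}
The last term bounds the number of pairs that contain an unmatched agent. Suppose that $(b,g')$ blocks and both are matched. Then $g'$ prefers $b$ to a boy whom she admits, so she admits $b$. Hence she is counted in $r(b,M(b))$.
\end{proof}

This suggests a linear relaxation. Given $c$ and $d$, let $K_b$ be the set of $d$-spread vectors supported on the girls who admit $b$, and let $\cost_b(x)=\frac1n\sum_g x(g)\,r(b,g)$. For $A\subseteq B$ and $\mathbf x=(x_b)_{b\in A}$ with $x_b\in K_b$, define
\[
\loss(\mathbf x)=\sum_{b\in A}\cost_b(x_b)+\sum_g\Big(1-\sum_{b\in A}x_b(g)\Big)^{+}.
\]
Let $\opt(A)$ be the minimum of this loss.

Theorem~\ref{thm:upper} rests on two lemmas. The first is the main step. It says that cutoffs learned from a small sample are good for the whole population. The second says that the relaxation can be solved online, and its proof is in Appendix~\ref{app}.

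\begin{lemma}\label{lem:learn}
Let $k=2^J$ with $2\le k\le n/2$, let $d=n/(2k)$, and let $k^2\ln(2n+2)\le m\le n$. From the information revealed by a uniformly random set $S$ of $m$ boys, one can compute in polynomial time cutoffs $c_g\in S\cup\{\bot\}$ such that
\[
\E[\opt(B)]\le (10J+11)\,\frac nk .
\]
\end{lemma}

\begin{lemma}\label{lem:frac}
Fix $c$, a number $1\le d\le n$, and a set $A$ of at least $n/2$ boys who arrive in uniformly random order. Suppose that $K_b$ and $\cost_b$ are revealed when $b$ arrives. There is a polynomial-time online choice of vectors $x_b\in K_b$ with
\[
\E[\loss(\mathbf x)]\le\opt(A)+4n/\sqrt d .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that $n$ is large. Take
\[
J=\lceil\tfrac13\log_2 n\rceil,\qquad k=2^J,\qquad m=\lceil k^2\ln(2n+2)\rceil,\qquad d=n/(2k).
\]
Leave the set $S$ of the first $m$ boys unmatched, and compute the cutoffs of Lemma~\ref{lem:learn}. Since these cutoffs lie in $S\cup\{\bot\}$, the relative ranks tell \DM{} which girls admit each later boy. Conditioned on the first $m$ arrivals, the boys of $B\setminus S$ come in uniformly random order. Choose their vectors by Lemma~\ref{lem:frac}, and round these vectors by Lemma~\ref{lem:round} with independent coins.

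Deleting a boy increases the loss by at most $1$, so $\opt(B\setminus S)\le\opt(B)+m$. Therefore
\[
\E[\loss(\mathbf x)]\le m+(10J+11)n/k+4n/\sqrt d=O(n^{2/3}\log n).
\]
By Lemma~\ref{lem:round},
\[
\E\Big[\frac1n\sum_{(b,g)\in M}r(b,g)+n-|M|\Big]\le\E[\loss(\mathbf x)]+n\sqrt{\frac{1+\ln d}{d}}=O(n^{2/3}\log n).
\]
Observation~\ref{obs:cutoff} now gives the first statement, and Lemma~\ref{lem:cons} gives the second.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:learn}]
For a function $f$ on $B$, let $Pf$ be its average over $B$, and let $P_Sf$ be its average over $S$.

\medskip\noindent\emph{Step 1: the lottery.}
Give the girls independent uniform \emph{labels} in $[0,1]$. For $0\le j\le J$, let $T_j$ be the set of girls whose label is at most $\rho_j=2^j/n$. Given a cutoff vector, let $\varphi_j(b)$ be $b$'s favorite among the girls of $T_j$ who admit him, or $\bot$ if there are none.

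Independently of the labels, draw an index $i\in\{1,\dots,J\}$ with
\[
\Pr(i=j)=\lambda_j=\frac{2^{j-1}}{k-1}.
\]
Call $\varphi_{i-1}(b)$ and $\varphi_i(b)$ the two \emph{finalists} of $b$. Let $q_b(g)$ be the probability that $g$ is selected when a fair coin chooses between the finalists. Then $q_b(g)=0$ if $g$ does not admit $b$. Otherwise $q_b(g)=w(r(b,g))$, where
\[
w(r)=\sum_{j=1}^J\frac{\lambda_j}{2}\Big(\rho_{j-1}(1-\rho_{j-1})^r+\rho_j(1-\rho_j)^r\Big).
\]
The function $w$ is decreasing and is at most $k/n$. The algorithm uses only this formula; the labels serve the analysis.

\medskip\noindent\emph{Step 2: the cutoffs.}
Define the \emph{load} of $g$ as $L_g=\frac nm\sum_{b\in S}q_b(g)$. Start with all girls open. While some girl $g$ has $L_g>1$, raise $c_g$ to her least preferred boy among the boys of $S$ whom she still admits. This stops after at most $nm$ steps.

A step at $g$ lowers $L_g$ by at most $k/m$. It lowers no other load, because the numbers $r(b,g')$ can only decrease. So at the end,
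\begin{equation}\label{eq:loads}
L_g\le1\ \text{ for all $g$},\qquad L_g\ge1-k/m\ge 1-1/k\ \text{ if $g$ is not open}.
\end{equation}
These final cutoffs are the output.

To account for the outcome $\bot$, we spread it over the spare capacity of the open girls. Put
\[
D=\sum_g(1-L_g)=\frac nm\sum_{b\in S}(1-|q_b|).
\]
Let $\nu(g)=(1-L_g)/\max\{D,n/k\}$ if $g$ is open, and $\nu(g)=0$ otherwise. Then $|\nu|\le1$, $\nu(g)\le k/n$, and $L_g+D\nu(g)\le1$. Moreover,
\begin{equation}\label{eq:balance}
\sum_g\big(1-L_g-D\nu(g)\big)\le n/k .
\end{equation}
Indeed, if $D<n/k$, then the sum is at most $D$. Otherwise the terms of the open girls vanish, and \eqref{eq:loads} bounds the other terms.

\medskip\noindent\emph{Step 3: a response to every dual vector.}
We have $\sum_g z(g)^+=\max_{y\in[0,1]^G}\ip yz$ for every $z\in\mathbb R^G$. So the minimax theorem gives
\begin{equation}\label{eq:minimax}
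\opt(B)=\max_{y\in[0,1]^G}\ \min_{\mathbf x}\Big(\sum_{b\in B}\cost_b(x_b)+|y|-\sum_{b\in B}\ip y{x_b}\Big).
\end{equation}
Fix $S$ and $y$. Extend $y$ by $y(\bot)=\ip y\nu\in[0,1]$, and define the following functions on $B$, which depend on the labels:
\[
f_j(b)=y(\varphi_j(b)),\qquad h_j=f_j-f_{j-1},\qquad F=\sum_{j=1}^J\lambda_j\frac{f_{j-1}+f_j}{2}.
\]
Here $0\le j\le J$ and $f_{-1}=0$. Write $\E_T$ for expectation over the labels. By Step~1, $\E_TF(b)=\ip y{q_b}+(1-|q_b|)\ip y\nu$. Averaging over $S$ and using \eqref{eq:balance}, we get
\begin{equation}\label{eq:sample}
\E_T\,P_SF=\frac1n\sum_g y(g)\big(L_g+D\nu(g)\big)\ge\frac{|y|}{n}-\frac1k .
\end{equation}

Now let each boy $b\in B$ take the finalist with the \emph{larger} value of $y$, instead of tossing a coin. If this finalist is $\bot$, he takes each girl $g$ with probability $\nu(g)$. Let $x_b(g)$ be the probability that he ends up with $g$. Then $x_b(g)\le\Pr(g\in T_J)+\nu(g)\le 2k/n$, and open girls admit everybody, so $x_b\in K_b$.

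Since $T_{i-1}\subseteq T_i$, the girl $g$ whom he takes has $r(b,g)\le r(b,\varphi_{i-1}(b))$. This includes the case that she is drawn from $\nu$, since then $\varphi_{i-1}(b)=\bot$. Also $\E_T\,r(b,\varphi_j(b))\le\sum_{t\ge1}(1-\rho_j)^t\le1/\rho_j$. Hence
\begin{equation}\label{eq:cost}
\cost_b(x_b)\le\sum_{j=1}^J\frac{\lambda_j}{2^{j-1}}\le\frac{2J}{k}.
\end{equation}
The identity $\max\{u,v\}=\frac{u+v}2+\frac{|u-v|}2$ gives
\begin{equation}\label{eq:gain}
\frac1n\sum_{b\in B}\ip y{x_b}=\E_T\Big[PF+\sum_{j=1}^J\frac{\lambda_j}{2}\,P|h_j|\Big].
\end{equation}
The sum on the right is the gain from choosing the better finalist. We show next that it pays for the sampling error.

\medskip\noindent\emph{Step 4: from the sample to the population.}
Put $s_0=1/k$ and $s_j=\lambda_j/2$ for $j\ge1$, so that $2^{j-2}/k\le s_j\le1$. For given labels and $S$, define
\[
Z_j=\sup\big(|P_Sh_j-Ph_j|-s_jP|h_j|\big).
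\]
The supremum is over \emph{all} cutoff vectors in $(B\cup\{\bot\})^G$ and \emph{all} $y\in[0,1]^{G\cup\{\bot\}}$. We claim that, for $S$ independent of the labels,
\begin{equation}\label{eq:Z}
\E[Z_j]\le 8/k .
\end{equation}

First, it suffices to consider vectors $y$ with entries in $\{0,1\}$. To see this, let $h_j^\tau$ be the function obtained when $y$ is replaced by the indicator of $\{y>\tau\}$. Then $h_j=\int_0^1h_j^\tau\,d\tau$ and $|h_j|=\int_0^1|h_j^\tau|\,d\tau$ pointwise, so the triangle inequality applies.

Fix the labels. The function $h_j$ depends only on the cutoffs of the girls in $T_j$ and on the values of $y$ on $T_j\cup\{\bot\}$. So it ranges over a family $\mathcal H$ of at most $2(2n+2)^{|T_j|}$ functions with values in $\{-1,0,1\}$, and this family does not depend on $S$.

By a theorem of Hoeffding \cite[Theorem~4]{H63}, the expectation of a continuous convex function of a sample sum is no larger without replacement than with replacement. Also $e^z\le1+z+z^2$ for $|z|\le1$. Thus, for $h\in\pm\mathcal H$,
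\[
\E_S\,e^{s_jmP_Sh}\le\big(Pe^{s_jh}\big)^m\le\exp\big(ms_jPh+ms_j^2P|h|\big).
\]
Summing over $h\in\pm\mathcal H$ gives $\E_S\,e^{s_jmZ_j}\le2|\mathcal H|\le(2n+2)^{|T_j|+1}$. By Jensen's inequality and $\E_T|T_j|=2^j$,
\[
\E[Z_j]\le\frac{(2^j+1)\ln(2n+2)}{s_jm}\le\frac{8k\ln(2n+2)}{m}\le\frac8k ,
\]
which is \eqref{eq:Z}.

Return to the cutoffs of Step~2 and the vector $y$ of Step~3. Since $F$ is a convex combination of $f_0,\dots,f_J$, it equals $\sum_{j=0}^J\theta_jh_j$ with all $\theta_j\in[0,1]$. Since $P|h_0|\le1$, it follows that
\[
P_SF-PF\le\sum_{j=0}^J|P_Sh_j-Ph_j|\le\sum_{j=0}^JZ_j+\frac1k+\sum_{j=1}^J\frac{\lambda_j}{2}P|h_j| .
\]
The last sum is exactly the gain in \eqref{eq:gain}. Together with \eqref{eq:sample}, this gives
\[
\frac1n\sum_{b\in B}\ip y{x_b}\ge\frac{|y|}n-\frac2k-\sum_{j=0}^J\E_TZ_j .
\]
The quantities $\E_TZ_j$ depend on $S$ but not on $y$. So \eqref{eq:minimax} and \eqref{eq:cost} imply
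\[
\frac{\opt(B)}{n}\le\frac{2J+2}{k}+\sum_{j=0}^J\E_TZ_j .
\]
Taking the expectation over $S$ and applying \eqref{eq:Z} completes the proof.
\end{proof}

\subsection{A Lower Bound on the Number of Blocking Pairs}

\begin{theorem}\label{thm:lower}
For every randomized online algorithm, there is an instance on which $\E[\bp(M)]=\Omega(n^{5/3})$ under a uniformly random arrival order. The instance has at most five distinct preference lists on each side.
\end{theorem}

We construct two instances, $I_+$ and $I_-$. A small surplus of boys in $I_+$ forces the outcome that the girls like best, and a small shortage in $I_-$ forces the outcome that the boys like best. The first $\Theta(n^{2/3})$ arrivals do not distinguish the instances, and each early mistake costs $\Omega(n)$ blocking pairs.

Let $n$ be large, let $h=\lfloor n/5\rfloor$, and let $\Delta=\lfloor\alpha n^{2/3}\rfloor$ for a small constant $\alpha>0$. In both instances, the girls form four \emph{regular} classes $Y_a$, $a\in\mathbb Z_4$, of size $h$, and one class of $n-4h$ dummies. In $I_\pm$, the boys form four regular classes $X_a$ of size $h\pm\Delta$, and one class of dummies that brings their number to $n$.

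The \emph{level} of a pair in $X_a\times Y_{a'}$ is $a'-a\bmod4\in\{0,1,2,3\}$. Regular boys prefer lower levels, regular girls prefer higher levels, and both rank the dummies last. Dummies rank the classes in a fixed order. Each class has one internal order, which all agents on the other side use. The boys' names, if visible, are assigned at random.

\begin{lemma}\label{lem:rigid}
Suppose that $\bp(M)<\Delta h/5$. In $I_+$, every class $X_a$ has at least $h/2$ boys matched at level $3$. In $I_-$, every class $Y_a$ has at least $h/2$ girls matched at level $0$.
\end{lemma}
\begin{proof}
Exchanging the two sides and shifting the indices of the boys' classes by one turns level $\ell$ into level $3-\ell$. So it suffices to prove the first statement when the regular girls' classes have size $s\in\{h,h-\Delta\}$ and the regular boys' classes have size $s+\Delta$.

At least $4\Delta$ regular boys have no regular partner. One of them, $b$, is in fewer than $\beta=h/20$ blocking pairs. By cyclic symmetry, assume that $b\in X_0$. For $i,j\in\{0,1,2,3\}$, give weight $i$ to the girls of $Y_i$ and weight $j$ to the boys of $X_{-j}$. A pair with weights $i$ and $j$ has level $i+j\bmod4$.

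A girl of $Y_i$ who does not block with $b$ has a regular partner at level at least $i$. The weight $j$ of this partner therefore satisfies $i+j\le3$. Let $M_0$ consist of the matched pairs of all these girls. It misses at most $\beta$ regular girls and at most $\beta+4\Delta$ regular boys. So its total weight is at least
\[
(6s-3\beta)+\big(6(s+\Delta)-3(\beta+4\Delta)\big)=12s-6\beta-6\Delta .
\]
It has at most $4s$ pairs, each of weight at most $3$. Hence at most $6\beta+6\Delta$ of its pairs have weight less than $3$. Each $Y_a$ thus has at least $s-7\beta-6\Delta\ge h/2$ girls matched at level $3$, and their partners all lie in $X_{a-3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Among the regular boys in the first $\Delta$ arrivals, let $U$ count those who are matched at level $0$ or $1$, and let $V$ count all the others. We claim that every matching satisfies
\begin{equation}\label{eq:UV}
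\bp(M)\ge hU/5\ \text{ in $I_+$},\qquad \bp(M)\ge hV/5\ \text{ in $I_-$}.
\end{equation}
Since $U,V\le\Delta$, we may assume that $\bp(M)<\Delta h/5$ and use Lemma~\ref{lem:rigid}. In $I_+$, let $g$ be a girl matched at level $0$ or $1$. The class at level $2$ with $g$ has at least $h/2$ boys matched at level $3$, and each of them blocks with $g$. In $I_-$, let $b$ be a boy counted by $V$. The class at level $1$ with $b$ has at least $h/2$ girls matched at level $0$, and each of them blocks with $b$. This proves \eqref{eq:UV}.

During the first $\Delta$ arrivals, \DM{} observes the sequence of classes and the relative order within each class. Given the sequence of classes, these relative orders are uniform and independent in both instances. Given any sequence of fewer than $\Delta$ classes, each of the five classes comes next with probability at least $1/10$ in both instances, and the two probabilities differ by $O(\Delta/n)$. The Kullback--Leibler divergence of one step is at most its $\chi^2$ divergence, which is $O(\Delta^2/n^2)$.

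By the chain rule, the divergence between the two laws of the first $\Delta$ observations is $O(\Delta^3/n^2)=O(\alpha^3)$. By Pinsker's inequality, their total variation distance is at most $1/4$ if $\alpha$ is small enough. The variables $U$ and $V$ are determined by these observations and the coins of \DM{}. Writing $\E_\pm$ for expectation in $I_\pm$, we obtain
\[
\E_+[U]+\E_-[V]\ge\E_-[U+V]-\frac\Delta4=\frac{4(h-\Delta)}{n}\,\Delta-\frac\Delta4\ge\frac\Delta2 .
\]
By \eqref{eq:UV}, one of the two instances has $\E[\bp(M)]\ge h\Delta/20=\Omega(n^{5/3})$.
\end{proof}

\section{Adversarial Arrival Order}\label{sec:adv}

Under adversarial arrivals the number of blocking pairs is quadratic, so we turn to the objective of \cite{BEF17}. Preferences in this section are common. A matched boy is then satisfied exactly when every girl better than his partner is matched to a boy better than him.

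\begin{theorem}\label{thm:adv}
For common preferences, there is a conservative randomized algorithm that satisfies at least $(\sqrt n-2)/3$ boys in expectation under every arrival order. The same holds for girls.
\end{theorem}

By \cite[Theorem~4.3]{BEF17}, this is optimal up to a constant factor.

\begin{proof}
Let $W=\lfloor\sqrt n\rfloor$, and maintain piles $1,\dots,W$. An arriving boy joins the first pile that is empty or whose last member is better than him. If there is no such pile, he is a \emph{filler}. The boys in a pile get worse over time, so the following holds at all times.
\begin{quote}
$(*)$ The last member of pile $i$ is the worst of all the boys so far who are fillers or belong to piles $i,\dots,W$.
\end{quote}
Let $a$ be the total number of boys who join piles. We mix two strategies.

The first strategy picks a uniformly random pile and matches its members to the girls in order, starting from the best girl. It leaves all other boys unmatched. Every member of the pile is satisfied, so the expected number of satisfied boys is $a/W\ge aW/n$.

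The second strategy maintains queues $Q_1,\dots,Q_W$. A boy who joins pile $i$ is appended to $Q_i$, and a filler is appended to a currently shortest queue. The strategy draws $s$ uniformly from $\{1,\dots,\lfloor n/W\rfloor\}$. It splits the best $sW$ girls into consecutive blocks of size $s$, with block $W$ the best and block $1$ the worst. The first $s$ boys of $Q_i$ are matched to block $i$, and all other boys are left unmatched.

Suppose that $s\le(n-a)/W$. Then there are at least $sW$ fillers, so there is a first time $\tau_s$ at which every queue has length at least $s$. All blocks are full by then. Consider the queue $Q_i$ at time $\tau_s$.

If its length is exactly $s$, then all its members are matched. Pile $i$ is nonempty, because fillers appear only after all piles are nonempty. By $(*)$, the last member of pile $i$ is worse than every other boy matched to blocks $i,\dots,W$, so he is satisfied.

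If its length exceeds $s$, then its $(s+1)$-st member arrived while some queue had length less than $s$. So he is not a filler. Different pairs $(s,i)$ give different boys, and hence this case occurs for at most $a$ pairs $(s,i)$.

Summed over all $s$, the number of satisfied boys is therefore at least $W\lfloor(n-a)/W\rfloor-a\ge n-2a-W$. Its expectation is at least $(n-2a-W)W/n$. Playing the first strategy with probability $2/3$ and the second with probability $1/3$ yields at least
\[
\frac{(n-W)W}{3n}\ge\frac{W-1}{3}\ge\frac{\sqrt n-2}{3}.
\]

To make the algorithm conservative, give a boy the worst free girl whenever the algorithm names no girl or a girl who is taken. Suppose that the original algorithm satisfies the partner of the $i$-th best girl. Then it matches all of the best $i$ girls. The other $n-i$ boys fit among the worst $n-i$ girls, so none of them ever takes one of the best $i$. Hence that boy remains satisfied.

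For girls we use the symmetry observed in \cite{BEF17}. In a perfect matching, a girl is satisfied exactly when every worse girl has a worse partner. So it suffices to run the conservative algorithm with both orders reversed.
\end{proof}

\appendix
\section{Missing Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
We first truncate the vectors so that no girl is overloaded. Set
\[
a_1(g)=1,\qquad x'_t(g)=\min\{x_t(g),a_t(g)\},\qquad a_{t+1}(g)=a_t(g)-x'_t(g).
\]
Let $p_t(g)=x'_t(g)/a_t(g)$, with $0/0=0$.

Initially all girls are \emph{live}. At time $t$, let $W_t$ be the sum of $p_t(g)$ over the live girls. Match boy $t$ to at most one girl, choosing each live $g$ with probability $p'(g)=p_t(g)/\max\{1,W_t\}$. The chosen girl stops being live. In addition, each live girl $g$ independently stops being live with a probability $\sigma(g)\in[0,1]$ that satisfies $(1-p'(g))(1-\sigma(g))=1-p_t(g)$.

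Given the past, a live girl $g$ stays live with probability exactly $1-p_t(g)$. Two live girls $g\ne g'$ both stay live with probability at most $(1-p_t(g))(1-p_t(g'))$, because $1-p'(g)-p'(g')\le(1-p'(g))(1-p'(g'))$. By induction, $g$ is live at time $t$ with probability $a_t(g)$, and these events are pairwise nonpositively correlated. Consequently boy $t$ is matched to $g$ with probability at most $a_t(g)p_t(g)\le x_t(g)$, and
\[
\E W_t=|x'_t|\le1,\qquad \operatorname{Var}W_t\le\sum_g x'_t(g)\,p_t(g).
\]
Boy $t$ is matched with probability $\E\min\{1,W_t\}\ge|x'_t|-\sqrt{\operatorname{Var}W_t}$.

For a fixed girl $g$, we have $p_t(g)\le\min\{1,1/(d\,a_t(g))\}$. The intervals $[a_{t+1}(g),a_t(g)]$ have lengths $x'_t(g)$ and disjoint interiors. Hence
\[
\sum_t x'_t(g)\,p_t(g)\le\int_0^1\min\Big\{1,\frac1{du}\Big\}\,du=\frac{1+\ln d}{d}.
\]
By Cauchy--Schwarz, $\sum_t\sqrt{\operatorname{Var}W_t}\le n\sqrt{(1+\ln d)/d}$. Finally, we have $\sum_t|x'_t|=\sum_g\min\{1,\sum_tx_t(g)\}$, and the lemma follows.
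\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frac}]
Let $b_1,\dots,b_N$ be the boys of $A$ in order of arrival. Start with $y_1=0$. At time $t$, choose $x_t\in K_{b_t}$ to minimize $\cost_{b_t}(x)-\ip{y_t}{x}$, which can be done greedily. Put $z_t=\one/N-x_t$, and let $y_{t+1}$ be the Euclidean projection of $y_t+\sqrt d\,z_t$ onto $[0,1]^G$.

For every $y\in[0,1]^G$,
\[
\|y_{t+1}-y\|^2\le\|y_t-y\|^2-2\sqrt d\,\ip{y-y_t}{z_t}+d\|z_t\|^2 .
\]
A $d$-spread vector has squared norm at most $1/d$, so $\sum_t\|z_t\|^2\le n/N+N/d\le3n/d$. Summing over $t$ gives $\sum_t\ip{y-y_t}{z_t}\le2n/\sqrt d$.

Let $(x^*_b)_{b\in A}$ attain $\opt(A)$. Maximizing over $y$, and then using the choice of $x_t$, we get
\begin{align*}
\loss(\mathbf x)&\le\sum_t\big(\cost_{b_t}(x_t)+\ip{y_t}{\one/N-x_t}\big)+\frac{2n}{\sqrt d}\\
&\le\sum_t\big(\cost_{b_t}(x^*_{b_t})+\ip{y_t}{\one/N-x^*_{b_t}}\big)+\frac{2n}{\sqrt d}.
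\end{align*}
Let $\bar x$ be the average of $x^*_b$ over $A$, and let $\bar x_t$ be its average over $b_t,\dots,b_N$. Since $\ip{y_t}{\one/N-\bar x}\le\frac1N\sum_g(1-N\bar x(g))^+$, it follows that
\[
\loss(\mathbf x)\le\opt(A)+\frac{2n}{\sqrt d}+\sum_t\ip{y_t}{\bar x-x^*_{b_t}} .
\]
Given the first $t-1$ arrivals, $y_t$ is fixed and $x^*_{b_t}$ has mean $\bar x_t$. The vector $\bar x_t$ is the average of $N-t+1$ vectors sampled without replacement, so $\E\|\bar x-\bar x_t\|^2\le1/(d(N-t+1))$. As $\|y_t\|\le\sqrt n$, the last sum has expectation at most
\[
\sum_{t=1}^N\sqrt{\frac{n}{d(N-t+1)}}\le\frac{2n}{\sqrt d}. \qedhere
\]
\end{proof}

\end{document}
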